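# Spectral Estimation in Orthogonally Invariant Generalized Linear Models: A Short Proof by Matrix–Vector Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spectral estimators for generalized linear models whose design matrix has Haar distributed singular vectors. Zhang, Ji, Venkataramanan and Mondelli determined the limits of the top two eigenvalues and of the overlap with the signal, using strong asymptotic freeness, analytic subordination and the state evolution of approximate message passing (AMP). We prove their theorem without any of these tools. The Haar matrices are revealed one matrix–vector product at a time, and the only probabilistic estimate is concentration on the sphere. The power method and the Cauchy–Schwarz inequality bound the second eigenvalue from above. One chain of orthonormal vectors gives the matching lower bound and the leading eigenvector. The same construction gives a short proof of state evolution for spectrally initialized AMP.

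## 1 Introduction

In a generalized linear model, an unknown $\beta_*\in\mathbb R^d$ is observed through a design $X\in\mathbb R^{n\times d}$ and responses
$$y_i=q(z_i,\varepsilon_i),\qquad z=X\beta_* .$$
A standard first estimate of $\beta_*$ is the top eigenvector of
$$D=X^\top TX,\qquad T=\operatorname{diag}(\mathcal T(y_1),\dots,\mathcal T(y_n)),$$
where $\mathcal T$ is a preprocessing function. An iterative method such as AMP then improves this estimate.

Zhang, Ji, Venkataramanan and Mondelli [1] analyzed both steps for orthogonally invariant $X$. Their results rest on a theorem giving the limits of $\lambda_1(D)$, of $\lambda_2(D)$ and of the overlap. To find $\lambda_2(D)$, they establish strong asymptotic freeness of Haar orthogonal and deterministic matrices, then locate the edge of a signed free multiplicative convolution by subordination. To find the top eigenpair, they apply a general state evolution theorem to a linear AMP iteration and prove that its iterates align with the eigenvector.

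**Contributions.** We give an elementary, self-contained proof of this theorem.

1. The power method approximates an extreme eigenvalue using $O(\log^2 n)$ matrix–vector products. On the subspace these products reveal, the sharp upper bound on $\lambda_2(D)$ follows from Cauchy–Schwarz (Lemma B.2).
2. We construct one chain of orthonormal vectors. Flat sums along it give the matching lower bound (Lemma B.3), and a geometric sum gives the top eigenvector (Lemma B.4). This proves the spectral theorem (Theorem 4.1).
3. Continuing the same sequence of products proves state evolution from the spectral initialization (Theorem 4.3). No covariance matrix is inverted, so degenerate cases need no separate treatment.

## 2 Related work

**Spectral methods.** Exact asymptotics were obtained for Gaussian designs in [2, 3] and for designs with orthonormal columns in [4]. The closest work is [1], to which both theorems below are due. The product $GA$ used here is, up to the order of its factors, the linearized message passing operator of [5, 6, 1]. Its relation to the eigenvalue equation of $D$ comes from those papers. Our restriction to the hyperplane orthogonal to $X^\top z$ follows the interlacing step of [1].

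**Spectral edges.** A standard route to extreme eigenvalues of Haar models is strong convergence [7]. For the limiting free operators, sharp bounds by weighted Cauchy–Schwarz inequalities are classical [8, 9]; see also [10]. Recent work proves such bounds directly for Gaussian matrices by comparison inequalities [11]. Our upper bound uses the classical inequality. What we add is that it applies to the finite matrix on any subspace reached by few queries, and that this suffices to exclude outliers.

**Conditioning and AMP.** Conditioning on past products is the method of [12, 13], adapted to Haar matrices in [14, 15]. We use the orthonormalized form found in Lu's simulation algorithm [16]. The gap-free analysis of the power method is standard [17], and our chain is a relative of Trotter's tridiagonalization [18]. Replacing a spectral initialization by a long linear phase is the idea of [19], also used in [1].

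## 3 Preliminaries

### 3.1 Notation and definitions

Limits and $o(1)$ terms refer to $n,d\to\infty$ and hold almost surely. Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ have unit eigenvectors $v_1,v_2,\dots$. We write $\|\cdot\|$ for the Euclidean or operator norm and $M^+$ for the pseudoinverse. Functions act on symmetric matrices through eigenvalues and on $X$ through singular values. An arrow $\xrightarrow{W_2}$ means that the empirical law of the rows converges in Wasserstein-2 distance.

### 3.2 Model

- **(A1)** $\beta_*\xrightarrow{W_2}\mathsf B_*$, with $\mathbb E\mathsf B_*^2=\rho\in(0,\infty)$.
- **(A2)** $X=O\Lambda Q^\top$, where $O,Q$ are independent Haar orthogonal matrices, independent of $(\Lambda,\beta_*,\varepsilon)$. The empirical law of the $n\wedge d$ singular values converges to that of a nonconstant $\mathsf\Lambda$ with compact support in $(0,\infty)$. Their maximal distance to this support tends to zero. At the extreme points $s_-<s_+$ of $\operatorname{supp}\mathsf\Lambda^2$, we have $\mathbb E|\mathsf\Lambda^2-s_\pm|^{-1}=\infty$.
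- **(A3)** $\varepsilon\xrightarrow{W_2}\mathsf E$.
- **(A4)** $n/d\to\delta\in(0,\infty)$.

Let $\mathsf\Lambda_n^2$ and $\mathsf\Lambda_d^2$ have the limiting spectral laws of $S=XX^\top$ and $X^\top X$. Thus $\mathbb Eh(\mathsf\Lambda_d)=\delta\,\mathbb Eh(\mathsf\Lambda_n)$ whenever $h(0)=0$. Put $\mathsf S=\mathsf\Lambda_n^2$ and
$$\kappa=\mathbb E\mathsf S,\qquad \nu=\mathbb E\mathsf S^2/\kappa^2-1,\qquad \zeta=\mathbb E\mathsf S^3/\kappa^3-(1+\nu)^2 .$$
Since $\mathsf\Lambda$ is nonconstant,
$$1+\nu=\max(1,\delta)\,\mathbb E\mathsf\Lambda^4/(\mathbb E\mathsf\Lambda^2)^2>\max(1,\delta).\tag{1}$$
Finally, let $\bar{\mathsf Z}\sim\mathcal N(0,1)$ be independent of $\mathsf E$, and set $\sigma^2=\kappa\rho$, $\mathsf Z=\sigma\bar{\mathsf Z}$, $\mathsf Y=q(\mathsf Z,\mathsf E)$ and $\mathsf T=\mathcal T(\mathsf Y)$.

As in [1, Section 3.2 and Appendix D.1], the model is understood to include
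$$(z,\mathcal T(y))\xrightarrow{W_2}(\mathsf Z,\mathsf T),\qquad \max_i\operatorname{dist}(\mathcal T(y_i),\operatorname{supp}\mathsf T)\to0.\tag{2}$$
Appendix D verifies (2) for i.i.d. noise and arbitrary measurable $q,\mathcal T$ with $\mathsf T$ bounded.

## 4 Main results

### 4.1 Spectral estimators

- **(A5)** $\mathcal T=\bar g/(\bar g+\gamma)$, where $\gamma=\nu\,\mathbb E[\bar g(\mathsf Y)\bar{\mathsf Z}^2]>0$. The function $\bar g$ is bounded above, $\inf_{\operatorname{supp}\mathsf Y}\bar g>-\gamma$, and $\mathbb E\bar g(\mathsf Y)=0$. With $t_+=\sup\operatorname{supp}\mathsf T$, we have $\mathbb E[\mathsf T/(a-\mathsf T)]\to\infty$ as $a\downarrow t_+$.

In particular, $\mathsf T$ is bounded and $0<t_+<1$. For $a>t_+$, define
$$\psi(a)=\omega(a)\,\frac{\mathbb E[\mathsf T/(a-\mathsf T)]}{\mathbb E[1/(a-\mathsf T)]},\qquad\text{where}\quad \mathbb E\frac{\mathsf S}{\omega(a)-\mathsf S}=\mathbb E\frac{\mathsf T}{a-\mathsf T},\quad\omega(a)\notin[s_-,s_+].$$
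Where $\mathbb E[\mathsf T/(a-\mathsf T)]=0$, the function $\psi$ is extended by continuity. Let $a^\circ$ be its largest critical point and $\lambda^\circ=\psi(a^\circ)$. Inside expectations we abbreviate $\bar g(\mathsf Y)$ to $\bar g$.

**Theorem 4.1** (Spectral estimator; [1, Section 4.1]). *Under (A1)–(A5), $\lambda_2(D)\to\lambda^\circ$. If moreover*
$$\nu\,\mathbb E[\bar g\bar{\mathsf Z}^2]^2>\mathbb E[\bar g^2],\tag{3}$$
*then $\lambda_1(D)\to\kappa>\lambda^\circ$ and*
$$\frac{\langle\beta_*,v_1(D)\rangle^2}{\|\beta_*\|^2}\to\eta=\frac{\delta\,(\gamma^2-\nu\,\mathbb E[\bar g^2])}{\nu\gamma^2+\nu^2\,\mathbb E[\bar g^2\bar{\mathsf Z}^2]+(\zeta-\nu-\nu^2)\,\mathbb E[\bar g^2]}\in(0,1).$$

The statement in [1] uses free cumulants in place of moments; Appendix D gives the translation. The proof produces $\eta$ in the equivalent form
$$\eta=\frac{\delta}{1+\nu+K},\qquad K=\frac{\nu^2\,\mathbb E[\bar g^2\bar{\mathsf Z}^2]+\zeta\,\mathbb E[\bar g^2]-\gamma^2}{\gamma^2-\nu\,\mathbb E[\bar g^2]}.\tag{4}$$

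**Remark 4.2** (The critical point). As in [1], the definition of $\lambda^\circ$ presupposes that $\psi$ has a critical point; see Appendix D. Our proof shows that every critical point is a global minimizer. The limits of $\lambda_1(D)$ and of the overlap hold whether or not one exists.

### 4.2 Spectrally initialized GVAMP and its state evolution

Assume (3), and set
$$w_1=\frac{\sigma^2(\zeta+\nu K)}{\nu^2},\qquad w_2=\frac{\rho(1-\eta)}{\eta},\qquad c_r=\frac{\sqrt{\rho/\eta}}{w_2},\qquad c_p=\frac{\delta\sqrt{\rho/\eta}}{\nu w_1}.$$
Choose the sign of $v_1=v_1(D)$ so that $\langle v_1,\beta_*\rangle\ge0$. Generalized vector AMP (GVAMP) starts from $r^0=c_r\sqrt d\,v_1$ and $p^0=c_p\sqrt d\,(I-T)Xv_1$. For $t\ge0$ it sets
$$\begin{aligned}
\tilde r^t&=f_t(r^t;\beta_*,\Theta),& r^{t+1}&=\Phi_t(X^\top X)\tilde r^t+\tilde\Phi_t(X)^\top\tilde p^t,\\
\tilde p^t&=g_t(p^t;z,\varepsilon,y,\Xi),& p^{t+1}&=\Psi_t(XX^\top)\tilde p^t+\tilde\Psi_t(X)\tilde r^t .
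\end{aligned}\tag{5}$$
Here $f_t,g_t$ act on rows, and $\tilde\Phi_t(0)=\tilde\Psi_t(0)=0$ by convention.

- **(A6)** The side information $\Theta,\Xi$ has a fixed number of columns, and $(\Lambda,\beta_*,\varepsilon,\Theta,\Xi)$ is independent of $(O,Q)$. Also $(\beta_*,\Theta)\xrightarrow{W_2}(\mathsf B_*,\mathsf\Theta)$ and $(z,\varepsilon,y,\mathcal T(y),\Xi)\xrightarrow{W_2}(\mathsf Z,\mathsf E,\mathsf Y,\mathsf T,\mathsf\Xi)$.

**State evolution.** Let $\mathsf P_t=a_t\mathsf Z+\mathsf J_t$ and $\mathsf R_t=b_t\mathsf B_*+\mathsf K_t$. The centered Gaussian processes $(\mathsf J_t)$ and $(\mathsf K_t)$ are independent of each other and of the variables in (A6). Initially,
$$a_0=\mathbb E\mathsf J_0^2=1/w_1,\qquad b_0=\mathbb E\mathsf K_0^2=1/w_2 .$$
For $t\ge0$, put $\tilde{\mathsf R}_t=f_t(\mathsf R_t;\mathsf B_*,\mathsf\Theta)$ and $\tilde{\mathsf P}_t=g_t(\mathsf P_t;\mathsf Z,\mathsf E,\mathsf Y,\mathsf\Xi)$. Encode the initialization as a step $t=-1$:
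$$\tilde{\mathsf P}_{-1}=\frac{\bar g(\mathsf Y)}{\gamma}\mathsf P_0,\quad \tilde{\mathsf R}_{-1}=0,\quad\Phi_{-1}=\tilde\Psi_{-1}=0,\quad \Psi_{-1}(s)=\frac s\kappa-1,\quad \tilde\Phi_{-1}(\lambda)=\frac{c_r\lambda}{c_p\kappa}.$$
For $t\ge-1$, define
$$\begin{aligned}
\tilde a_t&=\mathbb E[\tilde{\mathsf P}_t\mathsf Z]/\sigma^2,&\check{\mathsf P}_t&=\tilde{\mathsf P}_t-\tilde a_t\mathsf Z,&\mu_t(\lambda)&=\tilde a_t\lambda\Psi_t(\lambda^2)+\tilde b_t\tilde\Psi_t(\lambda)-a_{t+1}\lambda,\\
\tilde b_t&=\mathbb E[\tilde{\mathsf R}_t\mathsf B_*]/\rho,&\check{\mathsf R}_t&=\tilde{\mathsf R}_t-\tilde b_t\mathsf B_*,&\chi_t(\lambda)&=\tilde a_t\lambda\tilde\Phi_t(\lambda)+\tilde b_t\Phi_t(\lambda^2)-b_{t+1}.
\end{aligned}$$
For $t\ge0$, the numbers $a_{t+1},b_{t+1}$ are determined by
$$\mathbb E[\mathsf\Lambda_n\mu_t(\mathsf\Lambda_n)]=0,\qquad\mathbb E\chi_t(\mathsf\Lambda_d)=0,\tag{6}$$
and the covariances, for $-1\le s\le t$, by
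$$\begin{aligned}
\mathbb E[\mathsf J_{s+1}\mathsf J_{t+1}]&=\mathbb E[(\Psi_s\Psi_t)(\mathsf\Lambda_n^2)]\,\mathbb E[\check{\mathsf P}_s\check{\mathsf P}_t]+\mathbb E[(\tilde\Psi_s\tilde\Psi_t)(\mathsf\Lambda_n)]\,\mathbb E[\check{\mathsf R}_s\check{\mathsf R}_t]+\rho\,\mathbb E[(\mu_s\mu_t)(\mathsf\Lambda_n)],\\
\mathbb E[\mathsf K_{s+1}\mathsf K_{t+1}]&=\mathbb E[(\Phi_s\Phi_t)(\mathsf\Lambda_d^2)]\,\mathbb E[\check{\mathsf R}_s\check{\mathsf R}_t]+\mathbb E[(\tilde\Phi_s\tilde\Phi_t)(\mathsf\Lambda_d)]\,\mathbb E[\check{\mathsf P}_s\check{\mathsf P}_t]+\rho\,\mathbb E[(\chi_s\chi_t)(\mathsf\Lambda_d)].
\end{aligned}\tag{7}$$
We assume the following for every $t\ge0$.

- **(A7)** The four matrices in (5) have asymptotically bounded norms, and their defining functions are almost surely continuous under the limiting spectral laws. Moreover, $\mathbb E\Phi_t(\mathsf\Lambda_d^2)=\mathbb E\Psi_t(\mathsf\Lambda_n^2)=0$.
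- **(A8)** The functions $f_t,g_t$ are Lipschitz. Their derivatives in the first argument satisfy $\mathbb Ef_t'(\mathsf R_t;\cdots)=\mathbb Eg_t'(\mathsf P_t;\cdots)=0$.

**Theorem 4.3** (State evolution; [1, Section 4.2]). *Under (A1)–(A8) and (3), for each fixed $t\ge0$,*
$$\begin{aligned}
\big((r^s,\tilde r^s)_{0\le s\le t},\beta_*,\Theta\big)&\xrightarrow{W_2}\big((\mathsf R_s,\tilde{\mathsf R}_s)_{0\le s\le t},\mathsf B_*,\mathsf\Theta\big),\\
\big((p^s,\tilde p^s)_{0\le s\le t},z,\varepsilon,\Xi\big)&\xrightarrow{W_2}\big((\mathsf P_s,\tilde{\mathsf P}_s)_{0\le s\le t},\mathsf Z,\mathsf E,\mathsf\Xi\big).
\end{aligned}$$

This formulation repairs three small omissions in the printed statement of [1], listed in Appendix D.

## 5 Heuristics and proof overview

### 5.1 The upper bound

For each $a>t_+$ there are positive semidefinite matrices $U$, a function of $T$, and $V$, a function of $S$, whose normalized traces tend to one. On the row space of $X$ they satisfy
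$$\psi(a)I-D=c\,X^\top(U^{-1}+V^+-I)X,\qquad c>0 .$$

Now reveal $O$ only through the products an algorithm requests. A product with $O$ returns a new direction that is generic relative to $T$. A product with $O^\top$ makes the requested direction generic relative to $S$. Hence a revealed vector $v\perp z$ splits orthogonally as $v_F+v_B$, where $v_F^\top Uv_F\approx\|v_F\|^2$ and $v_B^\top Vv_B\approx\|v_B\|^2$. By Cauchy–Schwarz,
$$v^\top U^{-1}v+v^\top V^+v\ \gtrsim\ \|v_F\|^2+\|v_B\|^2=\|v\|^2 .$$
So no short computation finds a Rayleigh quotient above $\psi(a)$ in the hyperplane $Xx\perp z$. The power method is a short computation that nearly attains the maximum there. It follows that $\lambda_2(D)\le\psi(a)+o(1)$.

### 5.2 Approximate eigenvectors

Put $G=U-I$ and $A=V-I$. Approximate solutions of $GAu=u$ give approximate eigenvectors of $D$ with eigenvalue $\psi(a)$. Applying $A$ and $G$ alternately produces orthonormal vectors with $GAe_{2k}\approx\theta e_{2k+2}$.

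At a critical point of $\psi$ we have $\theta=1$, so long flat sums are approximate solutions. At $a=1$, condition (3) says $\theta<1$, and the solution is $z/\|z\|$ plus a geometric tail.

## 6 Discussion

**Other preprocessing functions.** The special form of $\mathcal T$ is used only at $a=1$. The bounds on $\lambda_2(D)$ hold for any bounded $\mathsf T$ with $t_+>0$.

**Scope.** The results of [1] on the optimal threshold, Bayes-GVAMP and the replica equations are scalar calculations built on the two theorems above, and we do not revisit them. Our argument uses exact Haar invariance, so it does not address the universality observed in the experiments of [1].

## Appendix A. Queries to Haar matrices

Treat $\Lambda,\beta_*,\varepsilon$ and any side information as given, and $O,Q$ as hidden. A quantity is *known* if it is a measurable function of the given data and the answers received so far. We record our knowledge of $O$ as orthonormal vectors $\hat e_0,\hat e_1,\dots$ and their images $e_j=O\hat e_j$. There are two ways to query a known vector $w$.

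- **Forward.** Let $\hat e_j$ be the normalized component of $w$ orthogonal to $\hat e_0,\dots,\hat e_{j-1}$, and reveal $e_j$. Then $Ow$ is known and lies in $\operatorname{span}(e_0,\dots,e_j)$.
- **Backward.** Let $e_j$ be the normalized component of $w$ orthogonal to $e_0,\dots,e_{j-1}$, and reveal $\hat e_j$. Then $O^\top w$ is known, and $w\in\operatorname{span}(e_0,\dots,e_j)$.

If the component vanishes, use any known unit vector orthogonal to the earlier ones. The revealed vector is called *fresh*. Queries to $Q$ are defined in the same way.

An *exploration* is a sequence of queries. It always opens with a backward query to $Q$ on $\beta_*$ and a forward query to $O$ on $\Lambda Q^\top\beta_*$. Thus $e_0=z/\|z\|$, and $z,y,T$ are known from then on.

Let $\mathcal F_O$ and $\mathcal B_O$ be the spans of the $e_j$, $j\ge1$, arising from forward and backward queries, respectively. Define $\mathcal F_Q,\mathcal B_Q$ likewise but include the opening query, so that $\beta_*\in\mathcal B_Q$. The *explored spaces* are the orthogonal sums
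$$\mathbb Rz\oplus\mathcal F_O\oplus\mathcal B_O\subset\mathbb R^n,\qquad \mathcal F_Q\oplus\mathcal B_Q\subset\mathbb R^d .$$

**Lemma A.1.** *Given the past, a fresh vector $\xi\in\mathbb R^N$ is uniform on the unit sphere orthogonal to the $j$ earlier vectors on its side. Suppose $j\le\sqrt N$, and let the symmetric matrix $M$ and the vector $w$ be known before the query. With probability at least $1-Ce^{-N^{1/3}/C}$, for an absolute constant $C$,*
$$|\xi^\top M\xi-N^{-1}\operatorname{tr}M|\le N^{-1/3}\|M\|,\qquad|\langle\xi,w\rangle|\le N^{-1/3}\|w\|.$$

*Proof.* Let $W$ be a uniformly random linear isometry between two Euclidean spaces of equal dimension, and let $f$ be a fixed unit vector. Then $Wf$ is uniform on the sphere. Given $Wf$, the restriction $f^\perp\to(Wf)^\perp$ is again uniform, because right multiplication by the stabilizer of $f$ preserves both $Wf$ and the law of $W$. The same holds for $W^{-1}$. By induction, the unexplored parts of $O$ and $Q$ are conditionally independent uniform isometries. This gives the first claim.

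Lévy's inequality [20, Theorem 5.1.4] states that a 1-Lipschitz function on the unit sphere of $\mathbb R^m$ deviates from its mean by more than $s$ with probability at most $2e^{-c_0ms^2}$, where $c_0>0$ is absolute. Our two functions have Lipschitz constants $2\|M\|$ and $\|w\|$. The mean of the first is within $2j\|M\|/N$ of $N^{-1}\operatorname{tr}M$, and the mean of the second is zero. ∎

By Borel–Cantelli, polynomially many such estimates hold simultaneously for all large $n$, almost surely.

**Corollary A.2.** *Let $h$ be almost surely continuous under the relevant limiting law, and suppose the matrices below have bounded norms. Uniformly over $d$ prescribed explorations of length $O(\log^2n)$, and over unit vectors in the indicated spaces,*
$$u^\top h(T)u'=\mathbb Eh(\mathsf T)\,\langle u,u'\rangle+o(1),\qquad u,u'\in\mathcal F_O,\tag{8}$$
$$u^\top h(S)u'=\mathbb Eh(\mathsf S)\,\langle u,u'\rangle+o(1),\qquad u,u'\in\mathcal B_O,\tag{9}$$
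$$x^\top h(X^\top X)x'=\mathbb Eh(\mathsf\Lambda_d^2)\,\langle x,x'\rangle+o(1),\qquad x,x'\in\mathcal B_Q,\tag{10}$$
$$u^\top h(X)x=o(1),\qquad u\in\mathcal B_O,\ x\in\mathcal B_Q.\tag{11}$$

*Proof.* In the bases given by the queries, each matrix entry pairs two fresh vectors through one of the known matrices $h(T)$, $h(\Lambda\Lambda^\top)$, $h(\Lambda^\top\Lambda)$, $h(\Lambda)$. Apply Lemma A.1 to the later of the two vectors. The entrywise errors are $O(n^{-1/3})$, so the operator norm error is $O(n^{-1/3}\log^2n)$. The normalized traces converge to the stated expectations. ∎

Taking $x=\beta_*/\|\beta_*\|$ in (10) and (11) gives
$$\frac{\|z\|^2}{\|\beta_*\|^2}\to\delta\kappa,\qquad e_0^\top h(S)e_0\to\frac{\mathbb E[\mathsf Sh(\mathsf S)]}{\kappa},\qquad u^\top h(S)e_0=o(\|u\|)\quad(u\in\mathcal B_O).\tag{12}$$

## Appendix B. Proof of Theorem 4.1

For $a>t_+$, put $c=1/\mathbb E[(a-\mathsf T)^{-1}]$ and $b=a-c$. Then $\mathbb E[\mathsf T/(a-\mathsf T)]=b/c$, so $\psi=b\omega$. The definition of $\psi=\psi(a)$ therefore reads
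$$\mathbb E\frac{\mathsf S}{\psi-b\mathsf S}=\frac1c,\qquad\psi>\max(bs_-,bs_+).\tag{13}$$
Fractions with numerator $\mathsf S$ are taken to be zero when $\mathsf S=0$. By (A2), the left side decreases from $\infty$ to $0$ on the stated range of $\psi$. Hence (13) has a unique solution, also when $b=0$, and it is smooth in $a$ by the implicit function theorem.

The nonnegative variables
$$\mathsf U=\frac{c}{a-\mathsf T},\qquad\mathsf V=\frac{c\,\mathsf S}{\psi-b\mathsf S}$$
have mean one. Let $\tau$ and $\alpha$ be their respective standard deviations, and put $\theta=\alpha\tau$. Let $U,V$ be the same functions of $T,S$, and set $G=U-I$ and $A=V-I$.

For large $n$, (2) and (A2) show that $U\succ0$ and $V\succeq0$, that $V$ has the same range as $X$, and that $U,U^{-1},V$ have bounded norms. At $a=1$ we have $1/(1-\mathsf T)=1+\bar g/\gamma$, so
$$c=1,\quad b=0,\quad\psi=\kappa,\quad V=S/\kappa,\quad\mathsf U=1+\bar g/\gamma,\quad\theta^2=\nu\,\mathbb E[\bar g^2]/\gamma^2.\tag{14}$$
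Thus (3) is exactly the condition $\theta(1)<1$.

**Lemma B.1** (Algebraic identities). *The derivative $\psi'$ has the sign of $1-\theta$. For large $n$ and all $x\in\mathbb R^d$, $u\in\mathbb R^n$,*
$$x^\top(\psi I-D)x\ge c\,(Xx)^\top(U^{-1}+V^+-I)(Xx),\tag{15}$$
$$(\psi I-D)X^+Vu=c\,X^\top U^{-1}(I-GA)u.\tag{16}$$

**Lemma B.2** (Upper bound). *For every $a>t_+$, $\limsup\lambda_2(D)\le\psi(a)$.*

**Lemma B.3** (Lower bound). *If $\theta(a)=1$, then $\liminf\lambda_2(D)\ge\psi(a)$.*

**Lemma B.4** (Approximate top eigenvector). *Assume (3) and take $a=1$. Then $K\ge0$. For each fixed $L\ge1$, the opening and finitely many further queries to $O$ produce a vector $u\in e_0+\mathcal B_O$, with $u$ and $Au$ known, such that*
$$\|u-e_0\|^2=K(1-\theta^{2L}),\qquad\|(I-GA)u\|\le\sqrt K\,\theta^L+o(1).$$

*Proof of Theorem 4.1.* Lemma B.1 gives $\theta(a^\circ)=1$. Lemmas B.2 and B.3 then give $\lambda_2(D)\to\psi(a^\circ)=\inf\psi$.

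Assume (3). Then $\psi'(1)>0$, so $\limsup\lambda_2(D)\le\inf\psi<\psi(1)=\kappa$. Take $u$ from Lemma B.4 and put $x=X^\top u=\kappa X^+Vu$. By (9) and (12),
$$\|x\|^2=u^\top Su\to\kappa\big(1+\nu+K(1-\theta^{2L})\big),\qquad\frac{\langle x,\beta_*\rangle}{\|\beta_*\|}=\frac{\|z\|}{\|\beta_*\|}\to\sqrt{\delta\kappa}.\tag{17}$$
By (16), the unit vector $\hat x=x/\|x\|$ satisfies $\|(\kappa I-D)\hat x\|\le C\theta^L+o(1)$, with $C$ independent of $L$.

Expand $\hat x$ in eigenvectors of $D$. Its component orthogonal to $v_1(D)$ has norm at most $C\theta^L/(\kappa-\inf\psi)+o(1)$. Also,
$$|\kappa-\lambda_1(D)|\,|\langle\hat x,v_1(D)\rangle|\le C\theta^L+o(1).$$
Letting $L\to\infty$ shows that $\lambda_1(D)\to\kappa$. By (17), the squared overlap tends to $\delta/(1+\nu+K)=\eta$. This lies in $(0,1)$ by (1) and $K\ge0$. ∎

### B.1 Proof of Lemma B.1

We have $c'=\mathbb E\mathsf U^2=1+\tau^2$, hence $b'=-\tau^2$. Differentiating (13) and multiplying by $-c^2$ gives
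$$\psi'\,\mathbb E\frac{c^2\,\mathsf S}{(\psi-b\mathsf S)^2}=c'+b'\,\mathbb E\mathsf V^2=1+\tau^2-\tau^2(1+\alpha^2)=1-\theta^2 .$$

Next, $-T=cU^{-1}-aI$, and $\psi S^+=cV^++bI$ on the range of $X$. If $x$ is in the row space of $X$, then $x=X^\top S^+Xx$, so
$$(\psi I-D)x=X^\top(\psi S^+-T)Xx=c\,X^\top(U^{-1}+V^+-I)Xx.$$
Take $x=X^+Vu$, for which $Xx=Vu$. Since $X^\top V^+V=X^\top$ and $U+V-UV=I-GA$, we obtain (16).

The same display gives (15), with equality, on the row space. A component $x_0\in\ker X$ adds $\psi\|x_0\|^2$ to the left side. If $\delta>1$, the kernel is eventually trivial. If $\delta\le1$, then $\mathsf S>0$ almost surely, and we claim $\psi>0$. Otherwise $0<\psi-b\mathsf S\le(c-a)\mathsf S<c\,\mathsf S$. This would give $\mathsf V>1$ almost surely, contradicting $\mathbb E\mathsf V=1$. ∎

### B.2 Proof of Lemma B.2

Fix a constant $\ell$ with $\|D\|<\ell$ for large $n$. Let $\Pi$ be the orthogonal projection onto $(X^\top z)^\perp$, and put $M=\Pi(D+\ell I)\Pi\succeq0$. By Courant–Fischer, $\lambda_1(M)\ge\lambda_2(D)+\ell$.

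Let $k=\lceil\log^2d\rceil$. For each of the $d$ standard basis vectors $x_0$, consider the exploration that computes $X^\top z$, then $x=M^kx_0$, and finally $v=Xx$. It uses $O(k)$ queries.

The vector $v$ lies in the explored space, and $\langle v,z\rangle=\langle x,X^\top z\rangle=0$. Hence $v=v_F+v_B$ with $v_F\in\mathcal F_O$ and $v_B\in\mathcal B_O$.

For $W\succeq0$ and $v$ in its range, expanding $(v-Ww)^\top W^+(v-Ww)\ge0$ gives $v^\top W^+v\ge2\langle v,w\rangle-w^\top Ww$ for every $w$. With (8) and (9), this yields
$$\begin{aligned}
v^\top U^{-1}v&\ge2\|v_F\|^2-v_F^\top Uv_F=(1-o(1))\|v_F\|^2,\\
v^\top V^+v&\ge2\|v_B\|^2-v_B^\top Vv_B=(1-o(1))\|v_B\|^2 .
\end{aligned}$$
Add these inequalities and apply (15). Since $\|X\|$ is bounded and $\Pi x=x$, we obtain, uniformly over the $d$ starting vectors,
$$x^\top Mx\le(\psi(a)+\ell+o(1))\|x\|^2.\tag{18}$$

At least one starting vector has $\langle x_0,v_1(M)\rangle^2\ge1/d$. For that vector, Jensen's inequality for the spectral measure of $M$ at $x_0$ gives
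$$\frac{x^\top Mx}{\|x\|^2}=\frac{x_0^\top M^{2k+1}x_0}{x_0^\top M^{2k}x_0}\ge(x_0^\top M^{2k}x_0)^{1/(2k)}\ge d^{-1/(2k)}\lambda_1(M).$$
Since $d^{-1/(2k)}\to1$, comparison with (18) proves the lemma. ∎

### B.3 Proof of Lemmas B.3 and B.4

**The chain.** After the opening, construct $e_1,e_2,\dots$ by a fixed number of queries to $O$:

- obtain $e_1$ by a forward query on $O^\top Ae_0$;
- obtain $e_2$ by a backward query on $GAe_0$;
- for even $j\ge2$, obtain $e_{j+1}$ by a forward query on $O^\top Ae_j$;
- for odd $j\ge3$, obtain $e_{j+1}$ by a backward query on $Ge_j$.

These queries are legitimate because $G$ and the diagonal matrix $O^\top AO$ are known. Note that $e_2,e_4,\ldots\in\mathcal B_O$.

For even $j\ge2$, the vector $\hat e_j$ is fresh. Since $\mathsf V-1$ has mean zero and variance $\alpha^2$, Lemma A.1 gives $\|Ae_j\|\to\alpha$ and $\langle e_i,Ae_j\rangle\to0$ for all $i\le j$. By the definition of $e_{j+1}$, it follows that $Ae_j=\alpha e_{j+1}+o(1)$.

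For odd $j\ge3$, the vector $e_j$ is fresh, and the same argument gives $Ge_j=\tau e_{j+1}+o(1)$. Therefore
$$GAe_{2k}=\theta e_{2k+2}+o(1),\qquad k\ge1.\tag{19}$$

**Proof of Lemma B.3.** Fix $L$ and consider the orthonormal vectors
$$u_1=L^{-1/2}\sum_{k=1}^{L}e_{2k},\qquad u_2=L^{-1/2}\sum_{k=L+1}^{2L}e_{2k}.$$
Since $\theta=1$, the sums telescope under $I-GA$ by (19). Uniformly over unit vectors $u\in\operatorname{span}(u_1,u_2)$, we get $\|(I-GA)u\|\le2L^{-1/2}+o(1)$.

Put $x=X^+Vu$. By (9), $\|X\|\,\|x\|\ge\langle u,Vu\rangle=1+o(1)$. These vectors $x$ therefore span a plane. On this plane, (16) gives
$$\|(\psi I-D)x\|\le(CL^{-1/2}+o(1))\|x\|,$$
with $C$ independent of $L$. Courant–Fischer yields $\liminf\lambda_2(D)\ge\psi(a)-CL^{-1/2}$. Now let $L\to\infty$. ∎

**Proof of Lemma B.4.** By (12) and (14), $\langle e_0,Ae_0\rangle\to\nu$ and $\|Ae_0\|^2\to\nu^2+\zeta$. Thus $Ae_0=\nu e_0+\sqrt\zeta\,e_1+o(1)$. Using (2) for $e_0$ and Lemma A.1 for the fresh vector $e_1$, we get
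$$\langle e_0,GAe_0\rangle\to\frac{\nu\,\mathbb E[\bar g\bar{\mathsf Z}^2]}{\gamma}=1,\qquad\langle e_1,GAe_0\rangle\to0,\qquad\|GAe_0\|^2\to\frac{\nu^2\,\mathbb E[\bar g^2\bar{\mathsf Z}^2]+\zeta\,\mathbb E[\bar g^2]}{\gamma^2}.$$
By (4) and (14), the last limit is $1+K(1-\theta^2)$. The first limit forces it to be at least one, so $K\ge0$. With $H=\sqrt{K(1-\theta^2)}$, the definition of $e_2$ gives
$$GAe_0=e_0+He_2+o(1).$$
Set
$$u=e_0+H\sum_{k=1}^{L}\theta^{k-1}e_{2k}.$$
Then $\|u-e_0\|^2=K(1-\theta^{2L})$, and (19) gives $GAu-u=H\theta^Le_{2L+2}+o(1)$. The forward queries have revealed each $Ae_{2k}$, so $Au$ is known. ∎

This completes the proof of Theorem 4.1.

## Appendix C. Proof of Theorem 4.3

**Lemma C.1.** *In an exploration of fixed length, let $E$ be the matrix whose columns are the fresh vectors spanning $\mathcal F_O$. Then*
$$(\sqrt nE,z,\varepsilon,y,\mathcal T(y),\Xi)\xrightarrow{W_2}(\mathsf N,\mathsf Z,\mathsf E,\mathsf Y,\mathsf T,\mathsf\Xi),$$
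*where $\mathsf N$ is a standard Gaussian vector independent of the rest. The same holds for $\mathcal F_Q$, with $\sqrt d$ and $(\beta_*,\Theta)$.*

*Proof.* By Lemma A.1, on an enlarged probability space each column is $\Pi\xi/\|\Pi\xi\|$. Here $\xi$ is standard Gaussian and independent of the past, and $\Pi$ is a known projection of bounded corank. Hence $\sqrt n$ times the column differs from $\xi$ by $o(\sqrt n)$ in norm.

For the independent Gaussian columns $\xi$, Hoeffding's inequality and Borel–Cantelli give the joint convergence on bounded Lipschitz test functions. Second moments also converge, which gives $W_2$ convergence. ∎

Take $a=1$ and continue the exploration of Lemma B.4. For vectors, write $w\approx w'$ if
$$\lim_{L\to\infty}\limsup_{n\to\infty}\|w-w'\|/\sqrt n=0 .$$
For scalars, use the same notation without the factor $\sqrt n$. We say that $w$ is *near* a subspace if $w\approx w'$ for some $w'$ in it.

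**Replacing the initialization.** Put $\tilde p^{-1}=c_p\kappa\sqrt d\,u/\|X^\top u\|$ and $\tilde r^{-1}=0$. The proof of Theorem 4.1 gives $\sqrt d\,v_1\approx\sqrt d\,X^\top u/\|X^\top u\|$, with the correct sign by (17). Also,
$$(I-T)XX^\top u=\kappa U^{-1}Vu=\kappa Au+\kappa U^{-1}(I-GA)u .$$
Lemma B.4 therefore gives
$$r^0\approx\tilde\Phi_{-1}(X)^\top\tilde p^{-1},\qquad p^0\approx A\tilde p^{-1}=\Psi_{-1}(S)\tilde p^{-1},\qquad\tilde p^{-1}\approx Gp^0.\tag{20}$$
Redefine $r^0,p^0$ so that the first two relations are equalities. The denoisers are Lipschitz and the matrices in (5) are bounded, so each iterate changes by a vector $\approx0$. The original iterates do not depend on $L$, so it suffices to prove convergence in the double limit.

Write $\check p^s=\tilde p^s-\tilde a_sz$ and $\check r^s=\tilde r^s-\tilde b_s\beta_*$. We prove by induction on $t\ge0$ that the following hold after finitely many queries.

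- **(a)** For $-1\le s<t$, the vector $\check p^s$ is near $\mathcal B_O$ and $\check r^s$ is near $\mathcal B_Q$.
- **(b)** For $0\le s\le t$, the iterates $p^s,r^s$ are known, $p^s-a_sz$ is near $\mathcal F_O$, and $r^s-b_s\beta_*$ is near $\mathcal F_Q$. The Gram matrices of these two families of differences, divided by $n$ and $d$, are $\approx$ the covariance matrices of $(\mathsf J_s)$ and $(\mathsf K_s)$.

**Base case.** By (17) and the choice of $c_p$, we have $\tilde p^{-1}\approx(a_0/\nu)\|z\|u$. Since $\tilde a_{-1}=a_0/\nu$ and $u-e_0\in\mathcal B_O$, (a) holds.

By Section B.3, $Au-\nu e_0$ is within $o(1)$ of $\mathcal F_O$, and its squared norm is $\approx\zeta+\nu K$. Thus $p^0-a_0z$ is near $\mathcal F_O$, and
$$\|p^0-a_0z\|^2/n\approx a_0^2\sigma^2(\zeta+\nu K)/\nu^2=a_0 .$$

The vector $Q^\top r^0$ is known. A forward query to $Q$ places $r^0$ in $\mathcal F_Q\oplus\mathbb R\beta_*$. Its squared norm is $c_r^2d$, and its squared overlap with $\beta_*$ is $\approx\eta$. So its coefficient on $\beta_*$ is $\approx c_r\sqrt{\eta/\rho}=b_0$, and $\|r^0-b_0\beta_*\|^2/d\approx c_r^2(1-\eta)=b_0$. This proves (b).

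**Induction step.** Assume (a) and (b) at time $t$.

*Step 1: empirical laws.* By (b), $p^s\approx a_sz+\sqrt nE\xi_s$ for bounded coefficient vectors with $\langle\xi_s,\xi_{s'}\rangle\approx\mathbb E[\mathsf J_s\mathsf J_{s'}]$. After a negligible adjustment, we may take $\|\xi_t\|^2=\mathbb E\mathsf J_t^2$ exactly.

Fix $L$ and a sample point at which Lemma C.1 holds. Every subsequence has a further subsequence along which the $\xi_s$ converge; keep the same names for their limits. Along it, the vectors $a_sz+\sqrt nE\xi_s$ converge in $W_2$ to $a_s\mathsf Z+\langle\xi_s,\mathsf N\rangle$, jointly with the array of Lemma C.1.

Gaussian laws are $W_2$-continuous in their covariance, and $g_s$ is Lipschitz. Letting $L\to\infty$ therefore gives the theorem's conclusion for $p^0,\dots,p^t$ and their images. The argument for the $r^s$ is identical. The convergence is joint with $\mathcal T(y)$, so by (20) it also covers $\tilde p^{-1}$. In particular, all normalized inner products among $z,\check p^{-1},\dots,\check p^t$, and among $\beta_*,\check r^{-1},\dots,\check r^t$, have their state evolution limits.

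*Step 2: backward queries.* Along the same subsequences, Gaussian integration by parts and (A8) give
$$n^{-1/2}E^\top g_t(a_tz+\sqrt nE\xi_t;\cdots)\to\mathbb E\big[\mathsf N\,g_t(a_t\mathsf Z+\langle\xi_t,\mathsf N\rangle;\cdots)\big]=\xi_t\,\mathbb Eg_t'(\mathsf P_t;\cdots)=0 .$$
Thus the projection of $\check p^t$ onto $\mathcal F_O$ is $\approx0$. Its projection onto $z$ is $\approx0$ by the definition of $\tilde a_t$.

A backward query on $\tilde p^t$ places $\check p^t$ in the explored space without changing $\mathcal F_O$. Hence $\check p^t$ is near $\mathcal B_O$. In the same way, a backward query to $Q$ on $\tilde r^t$ makes $\check r^t$ near $\mathcal B_Q$. This proves (a) at time $t+1$.

*Step 3: forward queries.* The vectors $O^\top p^{t+1}$ and $Q^\top r^{t+1}$ are now known. Forward queries place $p^{t+1},r^{t+1}$ in the explored spaces without changing $\mathcal B_O,\mathcal B_Q$. For $-1\le s\le t$, rewrite the updates as
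$$\begin{aligned}
p^{s+1}-a_{s+1}z&=\Psi_s(S)\check p^s+\tilde\Psi_s(X)\check r^s+\mu_s(X)\beta_*,\\
r^{s+1}-b_{s+1}\beta_*&=\Phi_s(X^\top X)\check r^s+\tilde\Phi_s(X)^\top\check p^s+\chi_s\big((X^\top X)^{1/2}\big)\beta_* .
\end{aligned}\tag{21}$$
Each of $\check p^s,\check r^s,\beta_*$ is near $\mathcal B_O$ or $\mathcal B_Q$, so (9)–(11) apply. Moreover, $\langle\check r^s,\beta_*\rangle/d\approx0$. For $s=t$ we conclude:

- The first line has negligible projection onto $\mathcal B_O$, since $\mathbb E\Psi_t(\mathsf S)=0$.
- The first line has negligible projection onto $z=X\beta_*$, by (6).
- The second line has negligible projection onto $\mathcal B_Q$, since $\mathbb E\Phi_t(\mathsf\Lambda_d^2)=\mathbb E\chi_t(\mathsf\Lambda_d)=0$.

So the two lines are near $\mathcal F_O$ and $\mathcal F_Q$, respectively.

Finally, take the normalized inner product of each line of (21) at times $s$ and $t$. Cross terms involving one $\check p$ vanish by (11). Those pairing $\check r$ with $\beta_*$ vanish by (10). By (9), (10) and Step 1, the three remaining terms converge to the three terms in (7). This proves (b) at time $t+1$ and completes the induction. ∎

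## Appendix D. Correspondence with the statements in [1]

**Constants.** The moment–cumulant formulas in [1, Appendix A] read
$$\bar\kappa_2=\kappa,\qquad\bar\kappa_4/\bar\kappa_2^2=\nu-\delta,\qquad\bar\kappa_6/\bar\kappa_2^3=\zeta+\nu^2-\nu-3\delta\nu+2\delta^2 .$$
Consequently,
$$\frac{\bar\kappa_6}{\bar\kappa_2^3}-2\frac{\bar\kappa_4^2}{\bar\kappa_2^4}-\delta\nu=\zeta-\nu-\nu^2,\qquad\frac{\bar\kappa_6}{\bar\kappa_2^3}-\frac{\bar\kappa_4^2}{\bar\kappa_2^4}+\delta\frac{\bar\kappa_4}{\bar\kappa_2^2}=\zeta-\nu .$$
Substitution identifies (3) and our $\gamma,\eta,w_1,w_2,c_r,c_p$ with their counterparts in [1].

**Property (2).** Suppose the noise is i.i.d. Given $\|z\|$, the vector $z$ is uniform on a sphere of radius $\sigma_n\sqrt n$. We have $\sigma_n\to\sigma$ by (10), whose proof does not use (2).

The density of $k\le\lceil n/2\rceil$ coordinates relative to $\mathcal N(0,\sigma_n^2I_k)$ is $\varphi_{n-k}(n-\|x\|^2/\sigma_n^2)/\varphi_n(n)$, where $\varphi_m$ is the $\chi^2_m$ density. By Stirling's formula, this ratio is bounded by a constant. Apply Hoeffding's inequality to each half of the coordinates, and note that $\mathcal N(0,\sigma_n^2)\to\mathcal N(0,\sigma^2)$ in total variation. This gives $n^{-1}\sum_ih(z_i,\varepsilon_i)\to\mathbb Eh(\mathsf Z,\mathsf E)$ for every bounded measurable $h$.

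Absolute continuity also gives $\mathcal T(y_i)\in\operatorname{supp}\mathsf T$ almost surely. Together with $\sigma_n\to\sigma$, these facts prove (2).

**Existence of $a^\circ$.** Let $\pi_T=\mathbb P(\mathsf T=t_+)$ and $\pi_S=\mathbb P(\mathsf S=s_+)$; both are less than one. As $a\downarrow t_+$, (A5) gives $c\to0$. So $\mathsf U$ and $\mathsf V$ tend to zero off the respective events while keeping mean one. Cauchy–Schwarz then gives
$$\liminf_{a\downarrow t_+}\theta^2\ge(\pi_T^{-1}-1)(\pi_S^{-1}-1).$$
As $a\to\infty$, the number $b=\mathbb E[\mathsf U\mathsf T]$ stays bounded and $c\to\infty$, so $\psi\to\infty$ by (13). By Lemma B.1, a critical point therefore exists whenever $\pi_T+\pi_S<1$. In particular, one exists if either law has no atom at its upper edge.

**State evolution.** Expanding (6) and (7) gives the recursion in [1, Section 4.2]. Theorem 4.3 differs from the printed statement in three places.

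1. The sign of $v_1$ is calibrated in both $r^0$ and $p^0$. In [1] the sign factor appears only in $r^0$.
2. We impose (A8) also at $t=0$. The proof in [1, Appendix G] needs this too, since it applies state evolution to an iteration containing $f_0$ and $g_0$.
3. In the printed formula for $\mathbb E[\mathsf K_{t+1}\mathsf K_0]$, the first three terms should be multiplied by $c_r/c_p$. This factor comes from the different scalings of $r^0$ and $p^0$, and it appears here in $\tilde\Phi_{-1}$.

None of these affects Theorem 4.1.
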